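\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\hh}{\mathsf h}
\newcommand{\hb}{\bar{\mathsf h}}
\newcommand{\PP}{\mathsf P}
\newcommand{\CC}{\mathsf C}
\newcommand{\ft}{\mathsf t}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bez}{Bez}

\begin{document}

\begin{center}
\textbf{\Large Complete Bethe ansatz for the open Hubbard chain\\[1.2ex]
with unparallel boundary fields}\\[2ex]
MSC numbers (2020): 82B23; 81R12; 14M15\\
Keywords: Bethe ansatz; Hubbard model; boundary conditions; completeness
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
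\end{center}

\begin{abstract}
\textsl{We diagonalize the Hubbard chain with two unparallel boundary magnetic fields, for every length and every non-zero real interaction, provided the product of the field strengths is not the squared hopping amplitude. The Bethe equations are written as three polynomial identities. We prove that their solutions are real and simple, and that the Bethe vectors and their $\eta$-pairing descendants form an orthogonal basis. We also obtain a Gaudin determinant for the norms. No string hypothesis and no inhomogeneity parameters are used.}
\end{abstract}

\medskip

Two questions run through the study of integrable chains with boundaries: how to build eigenvectors when there is no reference state, and whether all of them are obtained. For the XXX chain, Belliard, Cramp\'e and Ragoucy \cite{BCR} constructed Bethe vectors when the two boundary matrices can be triangularized together. They asked for the removal of this constraint, and they named the Hubbard model as a further target. For XXX the constraint has since been removed: the eigenvalues are in \cite{CYSW,Nep1}, the Bethe vectors in \cite{BC}, and completeness for generic inhomogeneities in \cite{KMNT}. For the homogeneous periodic XXX chain, completeness is the theorem of Mukhin, Tarasov and Varchenko \cite{MTV1}.

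Much less is known for the Hubbard model. Its Bethe ansatz is due to Lieb and Wu \cite{LW} on a ring and to Schulz \cite{Sch} with free ends, and its integrable boundaries were found in \cite{SW}. The closest work to ours is that of Li, Cao, Yang, Shi and Wang \cite{Li}. They reduced the chain with arbitrary boundary fields to an inhomogeneous open XXX chain and derived Bethe equations, later used to compute the surface energy \cite{Sun}. That reduction does not show which solutions give non-zero vectors, or that every eigenvector arises. Even on the ring, the counting of states in \cite{EKS} rests on the string hypothesis, and the norm formula of \cite{GK} is put forward as a conjecture. An exact propagator is known on the infinite line \cite{IFS}. We know of no published proof of completeness for a finite Hubbard chain of arbitrary length at arbitrary coupling.

This paper gives such a proof for the boundaries that violate the constraint of \cite{BCR}. The results on the XXX chain do not apply directly, since its inhomogeneities are now electron rapidities, which may collide or resonate. We get around this in two steps. First we put the Bethe equations in a Wronskian form, which makes their solutions a linear section of a Schubert variety. This form is an open-chain relative of the $Q$-system relations of \cite{CCMT,EV}; other Wronskian relations for non-diagonal boundaries appear in \cite{KMNT,Nep2}. Then we identify the scalar product of Bethe vectors with the B\'ezoutian of the equations, up to a non-vanishing factor. Positivity of the scalar product then forces every solution to be simple. The use of Hermiticity to separate solutions follows \cite{MTV1}. The norm computation borrows ideas from Korepin \cite{Kor} and from \cite{BvD}.

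\section{Hamiltonian and transfer matrix}

We first fix the model and recall its reduction to a spin problem, which is that of \cite{Li}.

\subsection{Hamiltonian and constraints on the boundary parameters}

Let $a_x=(a_{x\uparrow},a_{x\downarrow})^T$ be fermion operators, and let $\hh=\vec h\cdot\vec\sigma$ and $\hb=\vec{\bar h}\cdot\vec\sigma$. The Hamiltonian is
\begin{equation}
H=-\sum_{x=1}^{L-1}\big(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x\big)+U\sum_{x=1}^L n_{x\uparrow}n_{x\downarrow}+a_1^\dagger\hh\, a_1+a_L^\dagger\hb\, a_L .
\end{equation}
The parameters are real, and we assume
\begin{equation}\label{cond}
U\neq0,\qquad \vec h\times\vec{\bar h}\neq0,\qquad |\vec h|\,|\vec{\bar h}|\neq1 .
\end{equation}
The second condition says that $\hh$ and $\hb$ have no common triangular form. After a rotation, $\hh=h\sigma^z$ and $\hb=\alpha\sigma^z+\beta\sigma^x$. We put $\bar h^2=\alpha^2+\beta^2$ and $\omega=h\beta$. In the proofs, $p=(U,h,\alpha,\beta)$ is allowed to be complex, in one of the connected sets
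\[
\cP=\{U\omega\neq0\},\qquad \cP^\circ=\{p\in\cP:\ h^2\bar h^2\ne1,\ h^2\neq-1,\ \bar h^2\neq-1\}.
\]

The operator $\eta=\sum_x(-1)^xa_{x\downarrow}a_{x\uparrow}$ satisfies $[H,\eta]=-U\eta$ and generates $\mathfrak{sl}_2$ with $\eta^\dagger$ \cite{Yang}. So it suffices to diagonalize $H$ on the $N$-electron states killed by $\eta$, for $0\le N\le L$. They form a space of dimension
\begin{equation}
d=\binom{2L}{N}-\binom{2L}{N-2}.
\end{equation}
An $N$-electron state is a function $\psi:\{1,\dots,L\}^N\to V=(\C^2)^{\otimes N}$, antisymmetric under the simultaneous exchange of positions and spins. We use the bilinear product $\psi\cdot\psi'=\frac1{N!}\sum_x\psi(x)\cdot\psi'(x)$, which is positive on real states.

\subsection{Scattering and reflection relations}

For a momentum variable $z=e^{ik}$ we write $s=z-z^{-1}$ and $c=z+z^{-1}$, so that $c^2=s^2+4$. The group $W$ of signed permutations permutes and inverts $z_1,\dots,z_N$. Given a $V$-valued amplitude $A$ on an orbit of $W$, put
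\begin{equation}\label{bracket}
\langle g\rangle=\frac1\Delta\sum_{w\in W}\sgn(w)\,g(wz)A(wz),\qquad
\Delta=\prod_js_j\prod_{i<j}(c_i-c_j),\qquad \Phi(x)=\langle z_1^{x_1}\cdots z_N^{x_N}\rangle .
\end{equation}
Let $\PP$ be the permutation of two spins. Let $\rho(z)$ satisfy $\rho(z)\rho(1/z)=1$; the physical choice is $\rho=z^{L+1}$. The Bethe ansatz conditions are
\begin{align}
&A(\dots,z_{i+1},z_i,\dots)=\frac{U+(s_{i+1}-s_i)\PP_{i,i+1}}{U+s_{i+1}-s_i}\,A(z),\label{X}\\
&(1+z_1\hh_1)A(z)\ \text{ is invariant under } z_1\to1/z_1,\label{Lw}\\
&\rho(z_N)(1+z_N^{-1}\hb_N)A(z)\ \text{ is invariant under } z_N\to1/z_N.\label{Rw}
\end{align}
Pairing the terms of \eqref{bracket} shows that, at $x_i=x_{i+1}$ and with $\PP=\PP_{i,i+1}$, relation \eqref{X} gives
\begin{equation}\label{bulk}
(1+\PP)\Phi(x)=0,\qquad
\PP\big[\Phi(x+e_{i+1})+\Phi(x-e_i)\big]+\Phi(x+e_i)+\Phi(x-e_{i+1})+U\Phi(x)=0 .
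\end{equation}
In the same way \eqref{Lw} and \eqref{Rw}, for $\rho=z^{L+1}$, give
\begin{equation}\label{walls}
\Phi(0,\dots)+\hh_1\Phi(1,\dots)=0,\qquad \Phi(\dots,L+1)+\hb_N\Phi(\dots,L)=0 .
\end{equation}
By the first relation in \eqref{bulk}, the restriction of $\Phi$ to $x_1\le\dots\le x_N$ extends to an antisymmetric function $\psi$, which vanishes at triple occupancy. By the second, $\psi$ solves the Hubbard equation on $\Z^N$ with energy
\begin{equation}\label{E}
E=-\sum_{j=1}^N c_j .
\end{equation}
If \eqref{walls} also holds, its restriction to the chain satisfies $H\psi=E\psi$.

\subsection{Transfer matrix}

Let $R(u)=u+U\PP$, $K(u)=1-h^2+u\hh$ and $\overline K(u)=1-\bar h^2+u\hb$. With $u=\lambda-U/2$, Sklyanin's commuting transfer matrices \cite{Skl} are
\begin{equation}
\ft(\lambda)=\tr_0\overline K_0(u+U)\,R_{0N}(u+s_N)\cdots R_{01}(u+s_1)\,K_0(u)\,R_{01}(u-s_1)\cdots R_{0N}(u-s_N).
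\end{equation}
Transposing $\ft(\lambda)$ changes the signs of all the $s_j$. We shall need the functions
\begin{gather*}
m(s)=(1-h^2)(1-\bar h^2)+h\alpha s^2,\qquad
D(s)=\big((1-h^2)^2-h^2s^2\big)\big((1-\bar h^2)^2-\bar h^2s^2\big),\\
\varphi(s)=\prod_j(s^2-s_j^2),\qquad \kappa(s)=\frac{s+U}{s+U/2}\,\varphi(s+U),\qquad
f_\rho(z)=\rho(z)^2\Big(1-\frac{h^2}{z^2}\Big)\Big(1-\frac{\bar h^2}{z^2}\Big).
\end{gather*}
Note that $f_\rho(z)f_\rho(1/z)=D(s)$.

We have $(1+z\hh)(1+z^{-1}\hh)^{-1}=K(s)/(1-h^2z^{-2})$. Hence the Yang--Baxter and reflection equations make \eqref{X} and \eqref{Lw} consistent, and the matrices in these relations intertwine the transfer matrices along the orbit. Now carry $z_N$ to the left wall and back, and use $R(0)=U\PP$ and $\tr_0\overline K_0(s+U)R_{0N}(2s)\PP_{0N}=2(s+U)\overline K_N(s)$. Relation \eqref{Rw} becomes
\begin{equation}\label{trip}
\ft(s_N+U/2)\,A(z)=\kappa(s_N)f_\rho(z_N)\,A(z).
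\end{equation}

We use the following result of separation of variables \cite[Theorem 3.1]{KMNT}, in our normalization. For generic $p$ and $s_j$, the spectrum of $\ft(\lambda)$ is simple. It consists of the even polynomials $T$ such that
\begin{equation}\label{sov}
\begin{gathered}
T(\lambda)=2h\alpha\,\lambda^{2N+2}+\dots,\qquad T(U/2)=2m(0)\varphi(U),\\
T(s_j+U/2)\,T(-s_j+U/2)=\kappa(s_j)\kappa(-s_j)D(s_j),\qquad 1\le j\le N .
\end{gathered}
\end{equation}

\section{Nested Bethe ansatz}

\subsection{Bethe equations}

The spin degrees of freedom are described by a \emph{pair}, that is a row $r=(Q,P)$ of even polynomials in $\lambda$. Its degree is that of $Q+\omega\lambda P$, and it is \emph{monic} if this polynomial is. Monic pairs of degree $N$ form an affine space $\C^N$. Define
\[
n(s)=\frac{m(s)^2-D(s)}{s^2}=\big|(1-\bar h^2)\vec h+(1-h^2)\vec{\bar h}\big|^2-\omega^2s^2,\qquad
M(s)=\begin{pmatrix}m(s)&-s\\-s\,n(s)&m(s)\end{pmatrix}.
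\]
Writing $g^\pm(s)=g(s\pm U/2)$, we introduce the discrete Wronskian
\begin{equation}\label{wr}
[r_1,r_2](s)=\det\big(r_1^-M,\ r_2^+\big)=m\,(Q_1^-P_2^+-P_1^-Q_2^+)+s\,(Q_1^-Q_2^+-nP_1^-P_2^+).
\end{equation}
It satisfies $[r_1,r_2](-s)=-[r_2,r_1](s)$. So $\varphi_r=[r,r]/s$ is an even polynomial. It is monic of degree $2N$ when $r$ is monic of degree $N$.

Let $f(z)=z^{2L-2}(z^2-h^2)(z^2-\bar h^2)$, which is $f_\rho$ for $\rho=z^{L+1}$. A \emph{solution of the Bethe equations} consists of a monic pair $r$ of degree $N$ and a polynomial $q(c)=\prod_{j=1}^N(c-c_j)$ such that, for some pair $\tilde r$ and some polynomial $\tilde q$,
\begin{equation}\label{BE}
\det(r,\tilde r)=1,\qquad
\varphi_r(s)=(-1)^Nq(c)\,q(-c),\qquad
[r,\tilde r](s)=f(z)+s\,q(c)\,\tilde q(c).
\end{equation}
The last two relations are identities in $z$. The second says that $\varphi_r=\varphi$.

For any pair $r$ and any $\tilde r$ with $\det(r,\tilde r)=1$, we write $\zeta=[r,\tilde r]$. We also define an even polynomial $T_r$ by
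\begin{equation}\label{Tr}
\lambda T_r(\lambda)=\det(r_-,r_+),\qquad r_\pm=r(\lambda\pm U)\,M(\mp\lambda-U/2).
\end{equation}
We shall see that $T_r$ is an eigenvalue of $\ft(\lambda)$, with $T_r(s_j+U/2)=\kappa(s_j)\zeta(s_j)$. Thus \eqref{BE} implies the quantization conditions $f(z_j)=\zeta(s_j)$ of \cite{Li}, and it specifies what they mean at degenerate configurations.

\subsection{Bethe vectors}

Let $Y$ be the variety of triples $y=(p,r,q)$, with $p\in\cP$, that satisfy only the second relation in \eqref{BE}. These are the off-shell data. Let $\cO$ be the ring of regular functions of $(p,r)$, a unique factorization domain. The ring
\[
\widetilde\cO=\cO[s_1,\dots,s_N]\big/(\varphi_r=\varphi)
\]
is a free $\cO$-module of rank $|W|$. We look for $a\in\widetilde\cO\otimes V$ obeying \eqref{X} and
\begin{equation}\label{aeq}
\ft(\lambda)\,a=T_r(\lambda)\,a,\qquad (1-h^2-hs_1)\,a(-s_1,s_2,\dots)=K_1(s_1)\,a(s_1,s_2,\dots).
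\end{equation}
The solutions form a line over the fraction field of $\cO$ (Section~\ref{s:spin}). We take the one, unique up to a unit, whose coordinates in $\cO$ have real coefficients and no common factor. So $a$ is the XXX eigenvector of \cite{KMNT} in a particular normalization. Since $1-h^2-hs=(1-hz)(1+h/z)$, the amplitude
\begin{equation}\label{A}
A(z)=a(s)\Big/\prod_{j}(1-hz_j)
\end{equation}
satisfies \eqref{X} and \eqref{Lw}. The \emph{Bethe vector} $\Psi(y)$ is the state equal to $\Phi(x)$ for $1\le x_1\le\dots\le x_N\le L$. For the moment it is defined only at generic points of $Y$.

Finally, let $J$ be the Jacobian of the map $r\mapsto\varphi_r$, and let $\nu=A(1/z)\cdot A(z)$. By \eqref{X} and \eqref{Lw}, $\nu$ is invariant under $W$.

\subsection{Eigenvectors and eigenvalues}

\begin{theorem}
Let the parameters be real and satisfy \eqref{cond}, and let $0\le N\le L$.
\begin{enumerate}
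\item[(i)] The Bethe equations \eqref{BE} have exactly $d$ solutions. Each is simple, and its $r$ and $q$ have real coefficients.
\item[(ii)] The function $\Psi$ is holomorphic and non-zero at each solution. There it satisfies $H\Psi=E\Psi$, with $E$ given by \eqref{E}, and $\eta\Psi=0$.
\item[(iii)] These $d$ vectors are pairwise orthogonal. Hence the vectors $(\eta^\dagger)^k\Psi$, for $0\le N\le L$ and $0\le k\le L-N$, form an orthogonal basis of the $4^L$-dimensional space of states, with energies $E+kU$.
\item[(iv)] At a solution where $\Delta$, $J$ and all the $f(z_j)$ are non-zero,
\begin{equation}\label{norm}
\Psi\cdot\Psi=(-1)^N\frac{\nu}{\Delta^2}\,\det_{j,k}\Big(z_k\frac{\partial}{\partial z_k}\log\frac{f(z_j)}{\zeta(s_j)}\Big),
\end{equation}
where $r$ is regarded as a function of the momenta through $\varphi_r=\varphi$.
\item[(v)] For parameters outside a proper analytic subset, $\Delta\neq0$ at all solutions. Every $\Psi$ is then an ordinary superposition of plane waves with finite amplitudes.
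\end{enumerate}
\end{theorem}

Multiplicities are those of the local equations given in Section~\ref{s:local}. By (i), the solutions never collide and depend analytically on the parameters. As an illustration, for $L=N=1$ the equations give $c_1=\pm|\vec h+\vec{\bar h}|$ and $r=\omega^{-1}\big(c_1(1-h\alpha),\,1\big)$.

\section{Proof of the theorem}

The case $N=0$ is the empty chain, so let $N\ge1$. We write $g^*(z)=g(1/z)$. A property holds \emph{generically} if it holds outside a nowhere dense analytic subset.

\subsection{Eigenvalues of the transfer matrix}\label{s:spin}

Give weight $k$ to the coefficient of $\lambda^{N-k}$ in $Q+\omega\lambda P$. By \eqref{wr}, the coefficient of $s^{2N-2k}$ in $\varphi_r$ has weight $2k$, and its top part is the same coefficient of
\[
Q^2+\omega^2s^2P^2=(Q+i\omega sP)(Q-i\omega sP).
\]
This product equals $s^{2N}$ only at the origin of $\C^N$. Hence $r\mapsto\varphi_r$ is finite and flat of degree $\prod_k 2k/\prod_k k=2^N$. This is also true at $U=0$.

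It follows that $Y$ is finite and flat over the space of $(p,r)$ and over the space of $(p,q)$. It is a reduced complete intersection, hence Cohen--Macaulay. In particular, a function on $Y$ that is holomorphic outside codimension two extends holomorphically.

The matrix of brackets of $r$ and $\tilde r$ has determinant $\det M=D$. This reads
\begin{equation}\label{qdet}
\zeta\,\zeta^*+s^2\varphi_r\varphi_{\tilde r}=D=ff^* .
\end{equation}
From the definitions, $\zeta(0)=m(0)=f(\pm1)$, and $r^-M=\zeta\, r^+$ at each root of $\varphi_r$. The linear relation between the three rows $r,r_+,r_-$ is
\begin{equation}\label{baxter}
\lambda T_r\,r=(\lambda-U/2)\,\varphi_r^-\,r_++(\lambda+U/2)\,\varphi_r^+\,r_- .
\end{equation}
Evaluate it at infinity, at $U/2$ and at $\pm s_j+U/2$. This gives the first line of \eqref{sov} and
\begin{equation}\label{Tzeta}
T_r(\pm s_j+U/2)=\kappa(\pm s_j)\,\zeta(\pm s_j).
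\end{equation}
With \eqref{qdet} we get the second line of \eqref{sov}, so $T_r$ is an eigenvalue of $\ft(\lambda)$.

Next regard \eqref{baxter} as a linear equation for $r$, with $T_r$ and $\varphi_r$ given, and consider its right side minus its left side.
\begin{itemize}
\item On $(\lambda^k,0)$, $k$ even, the second component is $2U(k-N)\lambda^{2N+k+1}+\dots$, and the first has degree at most $2N+k+1$.
\item On $(0,\lambda^{k-1})$, $k$ odd, the first component is $-2U\omega^2(k-N)\lambda^{2N+k+2}+\dots$, and the second has degree at most $2N+k$.
\end{itemize}
The system is therefore triangular. The coefficients of $r$ are polynomials in those of $T_r$ and $\varphi_r$, with coefficients regular on $\cP$.

So for generic $(p,s)$, the $2^N$ pairs with $\varphi_r=\varphi$ give $2^N$ distinct eigenvalues, which exhaust the spectrum. An eigenvector at one point of the orbit extends uniquely to the orbit by \eqref{X} and \eqref{aeq}. This justifies the definition of $a$.

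\begin{lemma}\label{l:spin}
(a) The matrix $(J/\nu)\,A(z)A(1/z)^T$ is a regular function of $(p,r,s)$.

(b) Regard $\zeta_j=\zeta(s_j)$ as a function of $(p,s)$. On no branch does $\partial\zeta_j/\partial s_k$, $k\ne j$, vanish identically.
\end{lemma}

\begin{proof}
(a) Since $A(1/z)^T$ is a left eigenvector, $A(z)A(1/z)^T/\nu$ is the spectral projector for $T_r$. Substitute $\ft(\lambda)$ for $T_r$ in the polynomials just found. This gives commuting operators $\hat r$, regular in $(p,s)$, whose joint eigenvalues are the pairs $r'$ with $\varphi_{r'}=\varphi$. Write $\varphi_r-\varphi_{r'}=B(r,r')(r-r')$ with a polynomial matrix $B$. For such $r'$, $\det B(r,r')$ equals $J$ if $r'=r$ and vanishes otherwise. So the matrix in (a) is $\det B(r,\hat r)$.

(b) Introduce $v$ by $v^2=n(\lambda)$. Then $F(v)=Q+vP$ is a polynomial of degree $N$ in $v$. At $U=0$ we have $\varphi_r=F(v)F(-v)$. So the $2^N$ branches are $F\propto\prod_j(v-v_j)$, for all choices of square roots $v_j$ of $n(s_j)$. The relation $r^-M=\zeta r^+$ gives
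\[
\zeta_j=\big(m(s_j)+s_jv_j\big)\,\frac{(Q-v_jP)(s_j-U/2)}{(Q-v_jP)(s_j+U/2)} .
\]
At $U=0$ we have $P(s_j)=-F(-v_j)/2v_j$. Using $Q-v_jP=F(-v)+(v-v_j)P$ and $dv/d\lambda=-\omega^2\lambda/v$, we get
\[
\log\zeta_j=\log\big(m(s_j)+s_jv_j\big)+U\,\frac{\omega^2s_j}{v_j}\sum_{k\neq j}\frac1{v_j+v_k}+O(U^2).
\]
This depends on every $s_k$, and every branch can be continued to small $U$.
\end{proof}

\subsection{Local form of the Bethe equations}\label{s:local}

Replacing $\tilde r$ by $\tilde r+gr$, with $g$ even, adds $s\,g^+\varphi_r$ to $\zeta$. So $\zeta$ is determined by $r$ modulo $s\varphi_r$. Write $f=f_0(c)+zf_1(c)$. For $p\in\cP^\circ$ the polynomials $f_0$ and $f_1$ are coprime, because $f$ and $f^*$ have no common zero except possibly simple ones at $\pm1$.

\begin{lemma}\label{l:local}
Let $p\in\cP^\circ$.

(a) A point of $Y$ is a solution if and only if $Q,P$ are coprime and $\zeta\equiv f$ modulo $s\,q(c)$.

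(b) Near a solution there is a holomorphic map $y\mapsto\gamma_y$, from $Y$ to polynomials in $c$ of degree less than $N$, such that
\[
\zeta\equiv f\,e^{s\gamma_y(c)}\pmod{s\,q(c)} .
\]
Its zeros are exactly the nearby solutions.
\end{lemma}

\begin{proof}
(a) Necessity is clear. Conversely, the substitution $z\to-1/z$ gives $\zeta\equiv f^*$ modulo $s\,q(-c)$. Put $e=(\zeta+\zeta^*-f-f^*)/s^2$, an even polynomial in $s$. By \eqref{qdet},
\begin{equation}\label{fact}
(\zeta-f)(\zeta-f^*)=s^2(\zeta e+\varphi_r\varphi_{\tilde r}).
\end{equation}
Hence $\varphi_r$ divides $\zeta e$. By the two congruences, $\zeta$ is not divisible by $c-c_0$ for any root $c_0$ of $q(c)q(-c)$. So $\varphi_r$ divides $e$. Every odd polynomial has the form $g^+-g^-$ with $g$ even, so we can change $\tilde r$ to make $e=0$. Then $\zeta-f$ is odd under $z\to1/z$, and is therefore $s$ times a polynomial in $c$. That polynomial is divisible by $q$.

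(b) Choose $\tilde r$ holomorphically in $r$, and write $\zeta=f+sb$. View $b=b_0(c)+zb_1(c)$ modulo $q$, as a point of $\C^{2N}$. Then \eqref{qdet} gives $N$ equations
\[
(bf^*-b^*f)/s-bb^*\equiv0\pmod q .
\]
Their differential at $b=0$ is $b_1f_0-b_0f_1$. It is onto, and its kernel consists of the multiples of $f$ by polynomials in $c$. So near $0$ these equations define an $N$-dimensional manifold, depending holomorphically on $(p,q)$. The map $\gamma\mapsto f(e^{s\gamma}-1)/s$ takes values in this manifold and is a local chart of it. We let $\gamma_y$ be the coordinate of $b$.
\end{proof}

For any polynomial $\gamma$ put $\rho_\gamma(z)=z^{L+1}e^{s\gamma(c)/2}$. By \eqref{trip} and \eqref{Tzeta}, at a generic $y$ near a solution,
\begin{equation}\label{onshell}
A\text{ satisfies \eqref{Rw} with }\rho=\rho_\gamma\quad\text{whenever}\quad\gamma\equiv\gamma_y\pmod q .
\end{equation}
In other words, the off-shell points near a solution are on-shell for a deformed right boundary. We use this repeatedly below.

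\subsection{Number of solutions}\label{s:count}

\begin{lemma}\label{l:count}
The set of solutions is proper over $\cP$, with finite fibres. Over $\cP^\circ$, the number of solutions counted with multiplicity is constant and at least $d$.
\end{lemma}

\begin{proof}
The Bethe equations imply
\begin{equation}\label{trace}
\det(r,\tilde r)=1,\qquad \zeta+\zeta^*=f+f^* ,
\end{equation}
and in \eqref{trace} $r$ determines $\tilde r$ up to a constant multiple of $r$. Conversely, assume \eqref{trace}. Then $\zeta-f=s\,b(c)$ and $\zeta-f^*=s\,b(-c)$ for a polynomial $b$. By \eqref{fact}, $\varphi_r$ divides $b(c)b(-c)$. Hence some divisor $q$ of $b$ completes $r$ to a solution.

\emph{Compactification.} For two pairs put
\[
\delta=\det(r_1,r_2),\qquad \tau=U^{-1}\big([r_1,r_2]-[r_2,r_1]-m\,(\delta^++\delta^-)\big).
\]
Both are even polynomials, bilinear and antisymmetric in $(r_1,r_2)$. Moreover $\tau$ vanishes at $s=0$ and is regular at $U=0$.

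Let $\Omega$ be the Schubert variety of planes spanned by pairs with $\deg r_1\le N$ and $\deg r_2\le2L+2-N$. It is irreducible of dimension $2L+1$. On it, $\delta$ and $\tau/s^2$ have degree at most $L$ in $s^2$. They cannot both vanish. Indeed, $\delta=0$ gives $r_i=g_ir^\circ$ with even polynomials $g_i$, and then
\begin{equation}\label{rank1}
\tau=s\,\varphi_{r^\circ}\,(g_1^-g_2^+-g_1^+g_2^-)/U\neq0 .
\end{equation}
At $U=0$ the last factor becomes the ordinary Wronskian. So
\[
\Theta=(\delta:\tau/s^2):\ \Omega\to\mathbb P^{2L+1}
\]
is a linear projection without base points, for all $U$ and all $\omega\ne0$. It is therefore finite and open, jointly in the parameters.

Let $\chi=(f+f^*-2m)/s^2$, which is monic of degree $L$ in $s^2$. Equations \eqref{trace} say that $(\delta:\tau/s^2)=(U:\chi)$. Take any plane with this property and $U\neq0$, with a basis of degrees $N_1<N_2$. If the parities of $N_1$ and $N_2$ differ, then $\deg\delta=N_1+N_2-1$. This forces $N_1+N_2=1$ and $\deg\tau\le2$, which is impossible. If they agree, \eqref{wr} gives $\deg\tau=N_1+N_2$, so $N_1+N_2=2L+2$.

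Hence the planes of our solutions lie in $\Omega$, and $\Theta^{-1}(U:\chi)$ lies in the open cell $N_1=N$. As $\Omega$ is compact and $q(c)q(-c)=\pm\varphi_r$, properness and finiteness follow. Over $\cP^\circ$ the solutions are cut out of the Cohen--Macaulay space $Y$ by the $N$ equations $\gamma_y=0$. So the family is flat, and the number of solutions with multiplicity is constant.

\emph{Lower bound.} Take real fields with $0<h,\bar h<1$, and $z=e^{ik}$ with $0<k\le\pi/2$. Then $n>0$ and $m^2=|f|^2+s^2n<|f|^2$. As $k$ runs from $0$ to $\pi/2$, the argument of $f$ goes from $0$ to $(L+1)\pi$. So $\operatorname{Re}f-m$ changes sign $L$ times. Thus $\chi$, as a polynomial in $\mu=s^2$, has $L$ simple roots in $(-4,0)$, and $n\neq0$ at each of them.

We now find planes in $\Theta^{-1}(0:\chi)$ at $U=0$. Write $N=l+2j$ and factor $\chi=\chi_1\chi_2$ with $\deg\chi_2=l$. By the proof of Lemma~\ref{l:spin}(b), there are $2^l$ monic pairs $r^\circ$ with $\varphi_{r^\circ}=\chi_2$. Their components are coprime, since $\chi_2$ is squarefree.

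By \cite{EG,MTV2}, a polynomial with $l'\ge2j$ distinct real roots is, up to a constant, the Wronskian of exactly $\binom{l'}j-\binom{l'}{j-1}$ planes of polynomials $\langle g_1,g_2\rangle$ with degrees $j$ and $l'+1-j$. Apply this to $\chi_1$, in the variable $\mu$. By \eqref{rank1}, the planes $\langle g_1r^\circ,g_2r^\circ\rangle$ lie in $\Theta^{-1}(0:\chi)$. They are distinct, and their number is
\[
\sum_{l+2j=N}2^l\binom Ll\Big[\binom{L-l}j-\binom{L-l}{j-1}\Big]=d,
\]
as one sees by expanding $(1+2x+x^2)^L$. Since $\Theta$ is open, there are at least $d$ solutions for small $U\neq0$.
\end{proof}

\subsection{Regularity of the Bethe vectors}

Fix $p_0\in\cP^\circ$, and let $X$ be the finite scheme of solutions over $p_0$. From now on, $Y$ denotes a small neighbourhood of $X$, on which $\gamma_y$ is defined.

\begin{lemma}\label{l:reg}
(a) Near a generic point of any hypersurface of $Y$, all the $A(wz)$ are bounded and bounded away from zero, and $J/\nu$ is bounded.

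(b) If $g$ is holomorphic near the orbit of the momenta, then $\langle g\rangle$ is holomorphic on $Y$, jointly in any parameters of $g$.
\end{lemma}

\begin{proof}
(a) The space $Y$ is finite over $(p,q)$. So at such a point at most one relation of the following list holds, up to equivalence:
\[
s_i\pm s_j=\pm U,\qquad z_j^{\pm2}=h^2,\qquad z_j^{\pm2}=\bar h^2,\qquad s_i=\pm s_j,\qquad s_j=0 .
\]
By \eqref{onshell}, the amplitudes are related by three kinds of move: \eqref{X}, \eqref{Lw}, and \eqref{Rw} with $\rho=\rho_{\gamma_y}$. Each move is holomorphic and invertible, except respectively in the first, second and third case of the list.

The invertible moves always connect the whole orbit. If one wall is singular for an electron, we invert its momentum at the other wall. If an exchange is singular for two electrons, it is so for only one relative sign of their rapidities. The left one can be inverted at the left wall, and the right one at the right wall, without their crossing. So we can exchange them with the other relative sign and then adjust both signs. Hence all the norms $|A(wz)|$ are comparable near the point.

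For some $w$, the denominator in \eqref{A} is non-zero at the point. So all the amplitudes are bounded.

For the lower bound it suffices that some $a(ws)$ be non-zero at the point. The point lies over a generic point of a hypersurface in $(p,r)$, and the coordinates of $a$ have no common factor. So $a$ is non-zero in the fibre of $\widetilde\cO\otimes V$. If the $\pm s_j$ are distinct, this fibre consists of the values $a(ws)$, and we are done.

Otherwise we may assume that $s_1=s_2$ or $s_1=0$. The fibre is then a sum of double points, related by invertible matrices. Suppose that all the values vanish. At our double point, $a=\epsilon a'$ with $\epsilon^2=0$, where $\epsilon=s_2-s_1$ or $\epsilon=s_1$. The matrix of the reflection $\epsilon\to-\epsilon$ in \eqref{X} or \eqref{aeq} is the identity at $\epsilon=0$. Hence $-a'=a'$, and $a$ vanishes in the whole fibre, a contradiction.

The bound on $J/\nu$ now follows from Lemma~\ref{l:spin}(a).

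(b) We have $\prod_j(1+h^2-hc_j)\,A=\prod_j(1-h/z_j)\,a$, which is holomorphic. An antisymmetrized holomorphic function divided by $\Delta$ is holomorphic in $q$. So $\langle g\rangle$ can have poles only where some $1+h^2-hc_j$ vanishes. At generic points of this hypersurface, $\Delta\ne0$ and $Y$ is smooth, being unramified over $(p,r)$. There $\langle g\rangle$ is bounded by (a), hence holomorphic. The remaining set has codimension two.
\end{proof}

\subsection{Actions of $H$ and $\eta$}\label{s:act}

By Lemma~\ref{l:reg}, $\Phi(x)$ is holomorphic on $Y$. So \eqref{bulk} and the first relation in \eqref{walls} hold everywhere. By \eqref{onshell} and continuity,
\[
\langle g\,\rho_{\gamma_y}(z_N)\rangle+\hb_N\langle g\,\rho_{\gamma_y}(z_N)z_N^{-1}\rangle=0
\]
for every monomial $g$ in $z_1,\dots,z_{N-1}$. At a solution $\gamma_y=0$, and this is the second relation in \eqref{walls}. Hence $H\Psi=E\Psi$.

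Let $N\geq2$, and let $\CC_{ij}$ contract two spins with the singlet. Up to a constant,
\[
(\eta\Psi)(x')=\sum_{x=1}^L(-1)^x\CC_{12}\,\psi(x,x,x').
\]
Let $y$ be generic. By Lemma~\ref{l:eta} of the appendix, the regularized sum over all $x\ge1$ vanishes. So we may sum over $x>L$ instead, where the pair is to the right of all the other electrons. For ordered $x'$ this gives, up to a constant,
\[
\CC_{N-1,N}\Big\langle z^{x'}\,\frac{\rho(z_{N-1})\rho(z_N)}{1+z_{N-1}z_N}\Big\rangle,\qquad \rho=z^{L+1},
\]
where $z^{x'}$ involves $z_1,\dots,z_{N-2}$.

By \eqref{X}, $\CC_{N-1,N}\langle g\,(U+s_{N-1}-s_N)\rangle=0$ for $g$ symmetric in its last two variables. Also $s_N-s_{N-1}=(1+z_{N-1}z_N)(z_{N-1}^{-1}-z_N^{-1})$. So for any $\rho$ the expression above equals
\begin{equation}\label{etaexp}
U^{-1}\,\CC_{N-1,N}\big\langle z^{x'}\rho(z_{N-1})\rho(z_N)\,(z_{N-1}^{-1}-z_N^{-1})\big\rangle ,
\end{equation}
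which is holomorphic on $Y$. For $\rho=\rho_{\gamma_y}$ and generic $y$, it vanishes by \eqref{onshell} and Lemma~\ref{l:eta}, applied to the last two electrons on the half-line $x\le-1$. By continuity it vanishes at a solution, where $\rho_{\gamma_y}=z^{L+1}$. Hence $\eta\Psi=0$.

\subsection{Scalar products}

In a sum over ordered positions, we give a factor $1/2$ to each equality $x_i=x_{i+1}$. This reproduces the product $\psi\cdot\psi'$, since triple occupancy does not contribute. With $\theta_k=t_1\cdots t_k$,
\[
Z(t)=\sum_{x_1\le\dots\le x_N\le-1}t^x=\frac1{\theta_N-1}\prod_{k<N}\frac{\theta_k+1}{2(\theta_k-1)} .
\]
Let $y,y'\in Y$ lie over the same $p$, and let $\gamma$ be a polynomial of degree less than $2N$. Write $\rho_\gamma(z)=\prod_j\rho_\gamma(z_j)$, and define
\begin{equation}\label{S}
S_\gamma(y,y')=\frac1{\Delta\Delta'}\sum_{w,w'\in W}\sgn(ww')\,\rho_\gamma(wz)\rho_\gamma(w'z')\,Z(t)\;A(wz)\cdot A'(w'z'),
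\end{equation}
where $t_j=(wz)_j(w'z')_j$.

\begin{lemma}\label{l:S}
(a) $S_\gamma(y,y')$ is holomorphic in $(y,y',\gamma)$, and $S_0(y,y')=\Psi(y)\cdot\Psi(y')$.

(b) $S_\gamma(y,y')=0$ if $q,q'$ are coprime, $\gamma\equiv\gamma_y$ modulo $q$ and $\gamma\equiv\gamma_{y'}$ modulo $q'$.

(c) For generic $y$ and $\gamma\equiv\gamma_y$ modulo $q$,
\[
S_\gamma(y,y)=(-1)^N\frac\nu{\Delta^2}\det\cG,\qquad \cG_{jk}=z_k\frac\partial{\partial z_k}\log\frac{f_{\rho_\gamma}(z_j)}{\zeta_j},
\]
where the derivative is taken at fixed $\gamma$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:reg}(b), the only possible poles are simple ones along the hypersurfaces $\theta_k=1$. The space of pairs $(y,y')$ is a complete intersection, and it is smooth at generic points of these hypersurfaces. So it suffices to check that the residues vanish there.

For $k\ge2$, fix all signs and all momenta after the first $k$, and sum over the permutations of the first $k$ in both sets. The residue is then proportional to the residue at $\varepsilon=0$ of the sum $I(\varepsilon)$ in Lemma~\ref{l:green}. The two $k$-electron energies differ generically on $\theta_k=1$, so this residue is zero.

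For $k=1$, pair each term with the one in which both first momenta are inverted. On $\theta_1=1$ the two terms have the same sign, the same $\rho$ factor and, by \eqref{Lw}, the same $A\cdot A'$. The pole of $Z$ changes sign under $\theta_1\to1/\theta_1$, so the residues cancel.

To identify $S_0$ we use Brion's theorem \cite{Bri}: the sum of $t^x$ over a lattice polytope equals the sum of the rational generating functions of its vertex cones. Our weights are an average over simplices with some inequalities made strict, and these are non-empty since $N\le L$. We obtain
\[
\sum_{1\le x_1\le\dots\le x_N\le L}t^x=\sum_{k=0}^N\ \sum_{1\le x_1\le\dots\le x_k}\ \ \sum_{x_{k+1}\le\dots\le x_N\le L}t^x .
\]
Insert this in $\Psi(y)\cdot\Psi(y')$, for generic $y,y'$. For $k\ge1$, the sum over signed permutations of the first $k$ momenta vanishes, by Lemma~\ref{l:green} at the left wall. The term $k=0$ is $S_0$.

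(b) By \eqref{onshell}, the amplitudes $\rho_\gamma A$ and $\rho_\gamma A'$ satisfy the wall condition of the half-line $x\le-1$. For generic $(y,y')$ the claim is then Lemma~\ref{l:green}. Since $\gamma$ is determined holomorphically by $(y,y')$ when $q,q'$ are coprime, the claim extends by continuity.

(c) Fix a generic $y$, and let $y'$ be close to it. Write
\[
S_\gamma=\sum_{\sigma,\sigma'\in\{\pm1\}^N}\rho_\gamma(z^\sigma)\rho_\gamma(z'^{\sigma'})\,S_{\sigma\sigma'} .
\]
By the proof of (a), $S_{\sigma\sigma'}$ has only simple poles at $z_j'=z_j$, for those $j$ with $\sigma_j'=-\sigma_j$. Thus $S_\gamma(y,y)$ is obtained by applying $\partial_{z_1'}\cdots\partial_{z_N'}$ to $S_\gamma\prod_j(z_j'-z_j)$, term by term, at $z'=z$. The values $\rho_\gamma(z_j)$ are fixed by $\gamma\equiv\gamma_y$, while the numbers $\xi_j=z_j(\log\rho_\gamma)'(z_j)$ range over all of $\C^N$. So $S_\gamma(y,y)$ is a polynomial of degree at most one in each $\xi_j$.

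Only terms with $N$ poles contribute to the coefficient of $\xi_1\cdots\xi_N$. These are the terms with $w'=-w$, for which $A\cdot A'$ tends to $\nu$ and $\sgn(ww')=(-1)^N$. With $u_j=\sigma_j\log(z_j/z_j')$, their leading parts add up according to
\[
\sum_{\pi\in S_N}\prod_k\frac1{u_{\pi(1)}+\dots+u_{\pi(k)}}=\prod_j\frac1{u_j}.
\]
Each $\sigma$ therefore contributes $(-1)^N\nu/\Delta^2$ to this coefficient. In $\det\cG$ the same coefficient is $2^N$, because $\cG-2\operatorname{diag}(\xi)$ does not depend on $\xi$. It remains to show that $\det\cG$ divides $S_\gamma(y,y)$.

The polynomial $\det\cG$ is irreducible. Indeed, a factorization would separate two variables $\xi_j$ and $\xi_k$. The corresponding principal $2\times2$ minor would then factor, giving $\cG_{jk}\cG_{kj}=0$, contrary to Lemma~\ref{l:spin}(b). So at a generic zero of $\det\cG$, all principal minors of order $N-1$ are non-zero. Then $\cG$ has a null vector $(\delta_j)$ with no zero entry.

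Let $y'$ have momenta $z_je^{\varepsilon\delta_j}$. Let $\gamma^{(\varepsilon)}$ interpolate $\gamma_y$ at the $c_j$ and $\gamma_{y'}$ at the $c_j'$. The equation $\cG\delta=0$ says precisely that $\gamma^{(\varepsilon)}\to\gamma$ as $\varepsilon\to0$. By (a) and (b), $S_\gamma(y,y)=0$.
\end{proof}

Taking $\gamma=\gamma_y$ in (c) and letting $y$ tend to a solution proves (iv).

\subsection{Orthogonality and completeness}

Let $B$ be a neighbourhood of $(p_0,0)$ in the space of $(p,\gamma)$. Let $\cY$ be the space of $(y,\gamma)$ with $\gamma\equiv\gamma_y$ modulo $q$, near $X\times\{0\}$. It is an open subset of $Y\times\C^N$. It is also cut out by $2N$ equations in the $2N$ unknowns $(r,q)$ over $B$, and its fibre over $(p_0,0)$ is $X$. After shrinking, it is finite and flat over $B$. It is generically unramified, so $\cY\times_B\cY$ is reduced, of pure dimension $4+2N$.

\emph{The function $S$ vanishes on every non-diagonal component of $\cY\times_B\cY$.} At a generic point of a component, both $y$ and $y'$ are generic in $Y$. Let $k$ be the degree of $\gcd(q,q')$ there.
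\begin{itemize}
\item If $k=0$, then $S=0$ by Lemma~\ref{l:S}(b).
\item If $k=N$, then $y$ and $y'$ have the same momenta and the same $\zeta_j$. So $T_r=T_{r'}$ by \eqref{sov} and \eqref{Tzeta}, and $y=y'$.
\item The case $0<k<N$ does not occur. For given $(y,y')$, $\gamma$ varies in dimension $k$. By the dimension count, $p$ and the $2N-k$ distinct momenta are then independent on the component. But $\zeta_j(y)=\zeta_j(y')$ for a shared momentum. So $\zeta_j(y)$ would not depend on the unshared momenta of $y$, contrary to Lemma~\ref{l:spin}(b).
\end{itemize}
Consequently
\begin{equation}\label{inv}
\big(g(y,\gamma)-g(y',\gamma)\big)\,S=0\quad\text{on }\cY\times_B\cY,\ \text{ for every function $g$ on $\cY$.}
\end{equation}

We now use the following theorem \cite{SS}. Let $\mathcal A$ be a finite flat algebra over a base, defined by as many equations $F(x)=0$ as unknowns. Write $F(x)-F(x')=\mathcal B(x,x')(x-x')$, and let $\Bez=\det\mathcal B\in\mathcal A\otimes\mathcal A$. Then $\Bez$ generates the annihilator of the elements $g\otimes1-1\otimes g$. It restricts to the Jacobian of $F$ on the diagonal, and it is a non-degenerate tensor on each fibre.

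By \eqref{inv}, $S$ vanishes near pairs of distinct points of $X$. Near each point of $X$, $S=\Upsilon\Bez$ for some holomorphic function $\Upsilon$ on $\cY$.

Let us compute $\Upsilon$. Put $e=(\gamma\bmod q)-\gamma_y$. Eliminating $r$ shows that the Jacobian of our equations is $\pm J\det(\partial e/\partial q)$, the derivative being taken along $Y$. On the other hand, $\log(f_{\rho_\gamma}(z_j)/\zeta_j)=s_je(c_j)$, and $e=0$ on $\cY$. Hence $\det\cG=\pm\Delta^2\det(\partial e/\partial q)$. Lemma~\ref{l:S}(c) now gives
\[
\Upsilon=\pm\nu/J .
\]
If $\Upsilon$ vanished somewhere, it would vanish along a hypersurface of $Y$. This contradicts Lemma~\ref{l:reg}(a). So $\Upsilon$ is a unit.

Restrict to the fibre over $(p_0,0)$ and use Lemma~\ref{l:S}(a). We find that $\Psi(y)\cdot\Psi(y')$ is a \emph{non-degenerate} element of $\cO(X)\otimes\cO(X)$. Hence the map $\ell\mapsto\ell(\Psi)$, from the dual of $\cO(X)$ to the space of states, is injective.

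Now let $p_0$ be real. Then $X$ and $\Psi$ are defined over $\mathbb R$. The form $\ell(\Psi)\cdot\ell'(\Psi)$ is positive definite on the dual of the real algebra $\cO(X)_{\mathbb R}$. By \eqref{inv}, every element of this algebra acts on the dual as a symmetric operator, and the action is faithful. A commutative real algebra of symmetric operators is a product of copies of $\mathbb R$. So every solution is real and simple, and the corresponding Bethe vectors are non-zero and pairwise orthogonal.

By Section~\ref{s:act}, these vectors are eigenvectors of $H$ and lie in $\ker\eta$. So there are at most $d$ of them. By Lemma~\ref{l:count} there are at least $d$. This proves (i), (ii) and (iii).

\subsection{Generic parameters}

By properness, the parameters for which $\Delta=0$ at some solution form an analytic subset of $\cP^\circ$. To prove (v), it suffices to find one point outside it. We return to the planes $\langle g_1r^\circ,g_2r^\circ\rangle$ of Section~\ref{s:count}, with $g_1$ monic of degree $j$.

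\emph{For generic fields, $g_1$ and $\chi$ are coprime.} The polynomial $\chi$ depends only on $h^2$, $\bar h^2$ and $h\alpha$, and on the last only through the term $-2h\alpha$. So the space of these three parameters together with a root $\mu_1$ of $\chi$ is irreducible. The Wronski map is finite and flat. Hence the data $(\chi_1,\chi_2,\langle g_1,g_2\rangle)$ form a finite flat cover of that space, and each component of the cover maps onto it.

Suppose that $g_1(\mu_1)=0$ on a component. Let $h^2\to\infty$, with the other two parameters fixed and generic. The coefficient of $h^2$ in $\chi$ has degree $L-1$, so exactly one root escapes to infinity. We take it to be $\mu_1$.
\begin{itemize}
\item If $\mu_1$ is a root of $\chi_2$, then $\chi_1$ and $g_1$ stay bounded, a contradiction.
\item If $\mu_1$ is a root of $\chi_1$, it is a simple zero of the Wronskian, and hence a double root of $g_1$. Rescale $\mu$ by $\mu_1$. A limit plane has Wronskian $\mu^{l'-1}(\mu-1)$, where $l'=\deg\chi_1$. Its two orders of vanishing at $0$ add up to $l'$, and the larger is at most $l'+1-j$. So $g_1$ is divisible by $\mu^{j-1}(\mu-1)^2$, which is impossible in degree $j$.
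\end{itemize}

Choose such generic fields real, with $0<h,\bar h<1$. The roots of $g_1$ are then simple, and they are not roots of $g_2$ or of $\chi_2$. By \cite{KP}, if all zeros of the Wronskian of a space of polynomials are real and non-positive, then its Pl\"ucker coordinates can be taken non-negative. The coefficients of $g_1$ are among these coordinates. Translating and reflecting $\mu$, we see that the real roots of $g_1$ lie in the convex hull of those of $\chi_1$. In particular $g_1$ does not vanish at $\mu=0$ or at $\mu=-4$, that is, at $c=\pm2$ or at $c=0$.

Let $U\to0$. By (i), each solution tends to one of our $d$ planes. Then $(-1)^Nq(c)q(-c)$ tends to $g_1^2\chi_2$. The polynomial $(\zeta-f)/s$ is divisible by $q$, and after rescaling it tends to $g_1g_2\chi_2$. So any limit of $q$ divides both $g_1^2\chi_2$ and $g_1g_2\chi_2$, and hence divides $g_1\chi_2$. As a polynomial in $c$, the latter has simple roots, all different from $\pm2$. So $\Delta\neq0$ for small $U$.

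When $\Delta\neq0$, the amplitudes are finite by Lemma~\ref{l:reg}(b), applied to a function $g$ supported near one point of the orbit. This proves (v) and completes the proof of the theorem.

\section{Conclusion}

Under the conditions \eqref{cond}, the eigenvectors of the open Hubbard chain killed by $\eta$ have an orthogonal basis labelled exactly by the solutions of \eqref{BE}. This holds for every length and for both signs of $U$. Degenerate configurations of momenta need no separate prescription, because the Bethe vector is holomorphic and non-zero there.

Two families of fields are not covered by the theorem. When the fields are unparallel and $|\vec h|\,|\vec{\bar h}|=1$, continuity and the properness in Lemma~\ref{l:count} still show that every eigenvalue of $H$ is $E+kU$ for some solution. We have not proved a bijection there. For parallel fields, including free ends, the projection $\Theta$ has base points, and the extra spin symmetry has to be factored out. We expect the same method to apply to that case and to boundary chemical potentials. With a basis and its norms available, the next problem is to compute form factors and correlation functions.

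\appendix
\section{Sums over a half-line}

Here $\psi$ and $\psi'$ are $k$-electron functions on $\Z^k$, built from amplitudes obeying \eqref{X} by summing over permutations or over signed permutations. Additional spins may be present as spectators. The energies are $E$ and $E'$, and the $\theta_l$ are the partial products of the $t_j=(wz)_j(w'z')_j$ in the various terms. Sums over a half-line are regularized by an exponential factor and continued meromorphically to $\varepsilon=0$. Both lemmas hold for either half-line, with the corresponding wall condition.

\begin{lemma}\label{l:green}
Let
\[
I(\varepsilon)=\sum_{x_1,\dots,x_k\le-1}e^{\varepsilon(x_1+\dots+x_k)}\,\psi(x)\cdot\psi'(x).
\]
Assume that $E\neq E'$, and that $\theta_l\ne1$ for $l<k$ in all terms. Then $I$ is regular at $\varepsilon=0$. If moreover $\theta_k\neq1$ in all terms, and both functions obey $\psi|_{x_j=0}=-\hb_j\psi|_{x_j=-1}$, then $I(0)=0$.
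\end{lemma}

\begin{proof}
Put $\mathcal J_j(x)=\psi(x)\cdot\psi'(x+e_j)-\psi(x+e_j)\cdot\psi'(x)$. The Hubbard equation gives
\[
(E-E')\,\psi(x)\cdot\psi'(x)=\sum_j\big(\mathcal J_j(x)-\mathcal J_j(x-e_j)\big).
\]
Summing by parts, $(E-E')I=I_1+(1-e^\varepsilon)I_2$. Here $I_1$ sums the $\mathcal J_j$ over $x_j=-1$, and $I_2$ sums them over $x_j\le-2$.

After ordering the positions, $I_1$ and $I_2$ are finite sums of products of geometric series with ratios $(e^{l\varepsilon}\theta_l)^{-1}$, each $l$ occurring at most once in a product. The ratio with $l=k$ does not occur in $I_1$. So $I_1$ is regular at $0$, and $I_2$ has at most a simple pole. This proves the first claim. Under the further assumptions $I_2$ is regular, and $I_1=0$ because $\hb$ is symmetric.
\end{proof}

\begin{lemma}\label{l:eta}
Let $\psi$ obey the wall condition $\psi|_{x_j=0}=-\hh_j\psi|_{x_j=1}$, with generic $(p,z)$. Then, for all $x'$ with entries at least $1$,
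\[
F(x')=\sum_{x\ge1}(-1)^x\,\CC_{12}\,\psi(x,x,x')=0 .
\]
\end{lemma}

\begin{proof}
Let $H'$ be the bulk Hamiltonian acting on $x'$, and put $\mathcal J(x)=-2\,\CC_{12}\psi(x,x+1,x')$. The Hubbard equation at $(x,x,x')$ reads
\[
(E-U-H')\,\CC_{12}\psi(x,x,x')=\mathcal J(x)+\mathcal J(x-1).
\]
The alternating sum telescopes to $-\mathcal J(0)$. This vanishes, since $\psi(1,1,x')$ is a singlet in its first two spins and $\tr\hh=0$. So $(E-U-H')F=0$ when the entries of $x'$ are far from each other and from the wall.

For ordered $x'$, split the sum into the ranges $1\le x<x'_1$, $x'_i\le x<x'_{i+1}$ and $x\ge x'_{k-2}$, and sum the geometric series. This writes $F$ as one combination of plane waves, valid for all $1\le x_1'\le\dots\le x'_{k-2}$. Their momenta are among the $z_i^{\pm1}$ and the $-z_i^{\pm1}z_j^{\pm1}z_l^{\pm1}$. Their free energies and $E$ depend on $z$ but not on $U$, so generically none of these energies equals $E-U$. Hence all the coefficients vanish.
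\end{proof}

\end{document}
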